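\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{pblm}[thm]{Problem}
\newcommand{\abs}[1]{\lvert #1\rvert}
\numberwithin{equation}{section}

\begin{document}

\title{Equitable partition of planar graphs\\ without acyclic colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A partition of the vertices of a graph is \emph{equitable} if no two parts
differ in size by more than one. Kim, Oum, and Zhang showed that a planar graph
can be equitably partitioned into two $3$-degenerate graphs, into three
$2$-degenerate graphs, and into three graphs two of which are forests.
We give short proofs of all three statements from elementary facts on planarity.
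In particular, the third no longer depends on Borodin's acyclic $5$-coloring
theorem. In the first, one of the two parts can be taken $2$-degenerate.
\end{abstract}

\section{Introduction}\label{sec:intro}

We consider only finite graphs without loops or parallel edges.
By a \emph{$k$-partition} of a graph $G$ we mean a partition $(V_1,\ldots,V_k)$
of $V(G)$ into possibly empty sets, and we identify each part with the subgraph
it induces. It is \emph{equitable} when the sizes of any two parts differ by at
most one. A graph is \emph{$d$-degenerate} if it can be built from the null
graph by repeatedly adding a vertex with at most $d$ neighbors. This property
passes to subgraphs, and for $d=1$ it describes the forests.

The theorem of Hajnal and Szemer\'edi~\cite{HS1970} gives an equitable
$k$-partition into independent sets whenever $k$ exceeds the maximum degree.
For sparse graphs, a bounded number of parts suffices once the parts may contain
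edges. Kostochka, Nakprasit, and Pemmaraju~\cite{KNP2005} showed that for
$d\ge2$ and $k\ge3$, a $d$-degenerate graph can be equitably split into $k$
graphs that are $(d-1)$-degenerate. Esperet, Lemoine, and
Maffray~\cite{ELM2015} showed that a planar graph can be equitably split into
$k$ forests for each $k\ge4$, and they raised the following question, which to
our knowledge is unresolved.

\begin{pblm}[Esperet, Lemoine, and Maffray~\cite{ELM2015}]\label{pblm:three}
Can each planar graph be equitably split into three forests?
\end{pblm}

Kim, Oum, and Zhang~\cite{KOZ2021} obtained three theorems in this direction,
and our purpose is to simplify their proofs. We state the first in a slightly
stronger form; in~\cite{KOZ2021}, both parts are only claimed to be
$3$-degenerate.

\begin{thm}\label{thm:two}
If $G$ is planar, then some equitable $2$-partition of $G$ consists of a
$3$-degenerate graph and a $2$-degenerate graph.
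\end{thm}

\begin{thm}[Kim, Oum, and Zhang~\cite{KOZ2021}]\label{thm:three}
If $G$ is planar, then some equitable $3$-partition of $G$ consists of
$2$-degenerate graphs.
\end{thm}

\begin{thm}[Kim, Oum, and Zhang~\cite{KOZ2021}]\label{thm:forests}
If $G$ is planar, then in some equitable $3$-partition of $G$, two of the parts
are forests.
\end{thm}

The main saving is in Theorem~\ref{thm:forests}. Following the method
of~\cite{ELM2015}, its proof in~\cite{KOZ2021} combines a proposition on set
systems with the theorem of Borodin~\cite{Borodin1979} that a planar graph has a
proper $5$-coloring with no two-colored cycle. Borodin's theorem rests on a long
discharging argument with hundreds of reducible configurations. We replace both
ingredients by one exchange argument, in which a small forest gives up one
vertex and receives two. We use only the edge bounds from Euler's formula, the
Jordan curve theorem, and the facts that minors of planar graphs are planar and
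that $K_{3,3}$ is not.

Our exchange is in the spirit of the solo-neighbor arguments for the
Hajnal--Szemer\'edi theorem; see Kierstead and Kostochka~\cite{KK2008}.
For forests in graphs of bounded degree, Niu and Zhang~\cite{NZ2026} also use
such exchanges, the median of three neighbors in a tree, and a secondary
minimization similar to ours. Theorem~\ref{thm:two} needs no exchange at all,
as it suffices to move vertices in one direction. For Theorem~\ref{thm:three},
the idea remains that of~\cite{KOZ2021}, and we only shorten the argument.

Section~\ref{sec:degenerate} contains two standard lemmas and the proofs of
Theorems~\ref{thm:two} and~\ref{thm:three}. Section~\ref{sec:forests} contains
the proof of Theorem~\ref{thm:forests}, followed by remarks on the limits of the
method.

\section{Equitable partition into graphs of small degeneracy}
\label{sec:degenerate}

Given a set $S$ of vertices and a vertex $w$, let $e(w,S)$ be the number of
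neighbors of $w$ in $S$. We abbreviate $S\cup\{w\}$ to $S+w$ and
$S\setminus\{w\}$ to $S-w$. The next two lemmas are well known; for the
partition into forests, see Chartrand and Kronk~\cite{CK1969}.

\begin{lem}\label{lem:greedy}
A planar graph has a $2$-partition into $2$-degenerate graphs and a
$3$-partition into forests.
\end{lem}
\begin{proof}
Delete a vertex $v$ of degree at most $5$ and partition the rest by induction.
Put $v$ into a part containing the fewest of its neighbors. That number is at
most $2$ if there are two parts, and at most $1$ if there are three.
\end{proof}

\begin{lem}\label{lem:average}
Let $S$ be a set of vertices in a planar graph with $n\ge1$ vertices. The
average of $e(w,S)$ over all vertices $w\notin S$ is less than $4$ if
$\abs{S}\le n/2$, and less than $3$ if $\abs{S}\le n/3$.
\end{lem}
\begin{proof}
The edges leaving $S$ form a bipartite planar graph, so there are fewer than
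$2n$ of them. Divide by $n-\abs{S}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $n=\abs{V(G)}$. By Lemma~\ref{lem:greedy}, take a $2$-partition $(V_1,V_2)$
into $2$-degenerate graphs with $\abs{V_1}\le\abs{V_2}$. As long as
$\abs{V_1}<\lfloor n/2\rfloor$, Lemma~\ref{lem:average} gives $w\in V_2$ with
$e(w,V_1)\le3$, and we move $w$ to $V_1$. Throughout, $V_1$ is $3$-degenerate
and $V_2$ is $2$-degenerate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
We use induction on $\abs{V(G)}$, the case $\abs{V(G)}\le3$ being trivial.
Let $v$ have degree at most $5$, and let $(V_1,V_2,V_3)$ be a partition of $G-v$
as in the theorem, with $V_1$ smallest. If $e(v,V_1)\le2$, add $v$ to $V_1$.
Otherwise $v$ has at most two neighbors outside $V_1$.
Lemma~\ref{lem:average}, applied to $G-v$, gives $w\in V_2\cup V_3$ with
$e(w,V_1)\le2$. Move $w$ to $V_1$ and put $v$ in its place.
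\end{proof}

\section{Equitable partition with two forests}\label{sec:forests}

We now turn to Theorem~\ref{thm:forests}. From here on, a \emph{forest} in $G$
means a set of vertices that induces a forest.

\subsection{Exchange proposition}

The following proposition says that a small forest can always be made larger or
sparser, at little cost to a second forest.

\begin{prop}\label{prop:exchange}
Let $A$ and $B$ be disjoint forests in an $n$-vertex planar graph $G$, with
$\abs{B}<n/3$. Then $G$ has a forest $B'$ such that
\begin{enumerate}[(i)]
\item $\abs{B'}=\abs{B}+1$ and $\abs{B'\setminus B}\le2$, or
\item $\abs{B'}=\abs{B}$, $B'\cap A=\emptyset$, and $B'$ induces fewer edges
than $B$.
\end{enumerate}
\end{prop}

Before proving it, we derive the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:forests}]
Let $n=\abs{V(G)}$ and $m=\lfloor n/3\rfloor$. It suffices to find disjoint
forests $A$, $B$ with $\abs{A}\ge n/3$ and $\abs{B}\ge m$. Indeed, we can then
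shrink them to sizes $\lceil n/3\rceil$ and $m$, and let the other vertices form
the third part.

The largest part $A$ and the second largest part $B$ of a $3$-partition into
forests (Lemma~\ref{lem:greedy}) satisfy $\abs{A}\ge n/3$ and
\begin{equation}\label{eq:invariant}
\abs{A}+2\abs{B}\ge n.
\end{equation}
If $\abs{B}\ge m$, we are done. Otherwise, among all pairs $(A,B)$ of disjoint
forests satisfying \eqref{eq:invariant} and $\abs{B}\le m$, choose one in which
$B$ has the most vertices and, subject to that, the fewest edges. If
$\abs{B}<m$, take $B'$ from Proposition~\ref{prop:exchange}. In both cases
$(A\setminus B',B')$ satisfies \eqref{eq:invariant}, contrary to our choice.
Hence $\abs{B}=m$ and $\abs{A}\ge n-2m\ge n/3$.
\end{proof}

Recall that for three vertices of a tree, exactly one vertex lies on all three
paths between them. It is called their \emph{median}, and it may be one of the
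three.

\begin{proof}[Proof of Proposition~\ref{prop:exchange}]
We may assume that each vertex $w\notin B$ has two neighbors in the same
component of $B$, for otherwise $B+w$ satisfies (i). Fix a root in each
component of $B$, and assign \emph{pivots} to each $w\notin B$ with
$e(w,B)\le3$ as follows.
\begin{itemize}
\item If $w$ has two neighbors in $B$, both are pivots of $w$.
\item If it has three, all in one component, its pivot is their median.
\item If it has three, exactly two of which lie in one component, its pivot is
the one of these two that is farther from the root (either one, in case of a
tie).
\end{itemize}
Every $w\notin B$ has at least $4-e(w,B)$ pivots, and Lemma~\ref{lem:average}
gives
\[
\sum_{w\notin B}\bigl(4-e(w,B)\bigr)>n-\abs{B}>2\abs{B}.
\]
So some $z\in B$ is a pivot of three distinct vertices $w_1,w_2,w_3$.

Call the components of $B-z$ \emph{pieces}. A vertex is \emph{adjacent} to a
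piece if it has a neighbor there, and the pieces adjacent to $z$ are
\emph{branches}. The definition of pivots shows that for each $i$,
\begin{enumerate}[(a)]
\item $w_i$ has at most one neighbor in each piece;
\item $w_i$ is adjacent to $z$ or to three branches;
\item if $w_i$ is adjacent to a piece that is not a branch, then it is adjacent
to exactly one branch, and this branch contains the root of the component
of~$z$.
\end{enumerate}
We may assume that $B-z+w_i+w_j$ contains a cycle whenever $i\ne j$, as
otherwise it satisfies (i). By (a), such a cycle passes through both $w_i$ and
$w_j$, and joins them by two different \emph{links}. Here a link is either the
edge $w_iw_j$ or a piece adjacent to both vertices.

\medskip
\noindent\textbf{Claim.} \emph{No branch is adjacent to all of $w_1,w_2,w_3$.}

\smallskip
Suppose that $C$ is such a branch. Contract it to a vertex $c$ and draw the
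resulting graph in the plane. After renumbering, the edges $cz,cw_1,cw_2,cw_3$
occur in this cyclic order around $c$. Take a link $L\ne C$ between $w_1$ and
$w_3$. A path from $w_1$ to $w_3$ through $L$, together with the path $w_1cw_3$,
forms a cycle separating $z$ from $w_2$. But by (b), $z$ and $w_2$ are joined by
an edge or through a branch other than $C$ and $L$. This contradiction proves
the claim.

\medskip
Let $\{i,j,k\}=\{1,2,3\}$. One of the links between $w_i$ and $w_j$ is a piece.
Hence some branch $C_k$ is adjacent to both $w_i$ and $w_j$: take this piece if
it is a branch, and the branch given by (c) if not. By the claim, $C_k$ is not
adjacent to $w_k$, so $C_1,C_2,C_3$ are distinct. Thus each $w_i$ is adjacent to
at least two branches, and by (c), all pieces adjacent to it are branches.

Suppose that $w_1$ and $w_2$ are nonadjacent. Then they have a link $D\ne C_3$
that is a branch, and $D\ne C_1,C_2$ because $D$ is adjacent to both of them.
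Each of $z,w_1,w_2$ has a neighbor in each of the disjoint connected sets
\[
C_3,\qquad D,\qquad C_1\cup\{w_3\}\cup C_2 .
\]
This is a $K_{3,3}$ minor, which is impossible. By symmetry, $w_1w_2w_3$ is a
triangle, so some $w_i$ lies outside the forest $A$. The set $B'=B-z+w_i$ is a
forest by (a). The vertex $z$ sends an edge to every branch, while $w_i$ sends
at most one edge to each branch, none to $C_i$, and none to a piece that is not
a branch. Therefore $B'$ satisfies (ii).
\end{proof}

\subsection{Discussions}

The constant $1/3$ in Proposition~\ref{prop:exchange} cannot be raised. Let $B$
be a path $x_1x_2\cdots x_k$. For $2\le i\le k-1$, add two vertices $u_i$ and
$u_i'$, each adjacent to $x_1$, $x_i$, and $x_{i+1}$, and let $A$ be the set of
added vertices. This graph has $3k-4$ vertices, and it can be drawn in the plane
with all $u_i$ above the path and all $u_i'$ below it. Outcome (ii) is
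impossible because $A\cup B$ is the whole vertex set. No vertex can simply be
added to $B$, and the only single deletion that lets $u_i$ or $u_i'$ enter is
that of $x_i$. Since $x_1u_ix_{i+1}u_i'$ is a cycle, (i) is impossible too.

Our proof of Theorem~\ref{thm:forests} begins with three forests, but it does
not settle Problem~\ref{pblm:three}. The discarded pivots end up in the third
part, and we have no control over their neighbors there.

\end{document}
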